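\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\C{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\bd{\mathbf{d}}
\def\ev{\mathrm{ev}}
\def\Ad{\mathrm{Ad}}
\def\Der{\mathrm{Der}\,}
\def\Map{\mathrm{Map}}
\def\half{\tfrac12}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{theoA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title{The Moduli Space of Classical Dynamical r-matrices\\ over an Arbitrary Base}
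\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Introduction.}
Let $\l\subset\g$ be finite dimensional complex Lie algebras and let
$\Omega\in(S^2\g)^\g$. Classical dynamical r-matrices are the
$\l$-equivariant solutions $r:\l^*\to\g\otimes\g$ of Felder's classical
dynamical Yang-Baxter equation (CDYBE, \cite{Fe}) with $r+r^{21}=\Omega$.
We study the moduli space $\M(\g,\l,\Omega)$ of formal solutions modulo
gauge transformations.

Following \cite{EV}, \cite{S}, \cite{Xu}, Etingof and Schiffmann \cite{ES}
identified this space with an explicit affine variety $\M_\Omega$, under two
hypotheses:
\begin{enumerate}
\item[i)] $\l$ has an $\l$-invariant complement $\m$ in $\g$;
\item[ii)] $\Omega\in(\l\otimes\l)\oplus(\m\otimes\m)$.
\end{enumerate}
Parmentier and Pujol \cite{PP} extended the result to a class of Lie
quasi-bialgebras. Pujol \cite{P} then removed ii), and found a convergent
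representative in every class. Hypothesis i) is used throughout these
works, and an example of Xu shows that without it the moduli space can be
infinite dimensional. We know of no classification in its absence.

The main result of this paper describes the moduli space {\bf with no
hypothesis} on $(\g,\l,\Omega)$:
$$\M(\g,\l,\Omega)\simeq\cZ_\Omega\times\Gamma(\g,\l).$$
Here $\cZ_\Omega$ is a closed subvariety of $\M_\Omega$, for which we give
equations. The second factor is a prounipotent group of outer Poisson
automorphisms of $\l^*$. It does not depend on $\Omega$, and its Lie algebra is
$$\prod_{k\geq2}\mathrm{Ker}\,\big(H^1(\l,S^k\l)\to H^1(\l,\g\otimes S^{k-1}\l)\big).$$
Under i) one has $\cZ_\Omega=\M_\Omega$ and $\Gamma=1$. In general a point of
$\M_\Omega$ lies in $\cZ_\Omega$ exactly when an explicit Poisson structure with a
flat connection is linearizable, and this amounts to the solvability of one
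linear equation.

One might hope that $\cZ_\Omega$, like $\M_\Omega$, is defined by finitely many
universal algebraic conditions on the structure constants, and that its
points have convergent representatives. We show that both statements are false.

The paper has four sections and an appendix.

Section 1 recalls how to write the CDYBE as an equation on a bivector.

Section 2 enlarges the gauge group and defines $\Gamma(\g,\l)$.

Section 3 contains the classification (Theorem 1) and states the
linearization criterion (Theorem 2). For abelian $\l$ we deduce that a nonempty
moduli space is finite dimensional if and only if no element of the normalizer
of $\l$ acts on $\l$ with rank one.

Section 4 proves the criterion.

The appendix gives an algebraic family of examples, depending on a number $t$,
in which a given point lies in $\cZ_\Omega$ if and only if $t$ is not a root of
unity. For suitable $t$ there are r-matrices over this point, but all of them
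diverge.

\section{The Dynamical Yang-Baxter Equation}

\paragraph{}Fix a basis $(e_i)$ of $\l$. For $a\in\l$ let $\lambda_a$ be the
corresponding linear function on $\l^*$, and put $\lambda_i=\lambda_{e_i}$,
$\partial_i=\partial/\partial\lambda_i$. Let $D$ be the formal neighborhood of $0$
in $\l^*$, with ring of functions $\cO=\prod_kS^k\l$. Equivariant functions
$D\to V$ are the $\l$-invariants of $V\otimes\cO$. We use the convention
$a\wedge b=a\otimes b-b\otimes a$, and set
$CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$.

Write $r=\frac\Omega2+\rho$ with $\rho\in\Lambda^2\g\otimes\cO$. Put
$\varphi=\frac14CYB(\Omega)\in(\Lambda^3\g)^\g$ and
$\delta=\sum_ie_i\wedge\frac{\partial}{\partial\lambda_i}$. The CDYBE
$\mathrm{Alt}(dr)+CYB(r)=0$ becomes
\begin{equation}\label{cdybe}
Y(\rho):=\delta\rho+\half[\rho,\rho]+\varphi=0,
\end{equation}
where $[\,,\,]$ is the Schouten bracket. We identify $r$ with $\rho$, so that a
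{\it dynamical r-matrix} is an equivariant solution of (\ref{cdybe}).

\paragraph{}Consider the Lie algebroid $\A=(\g\otimes\cO)\rtimes\Der\cO$. Its
exterior algebra $\Lambda\A$ over $\cO$ carries the Schouten bracket, normalized by
$$[\xi,f]=\xi(f),\qquad
[\xi\wedge\eta,\alpha]=\xi\wedge[\eta,\alpha]-\eta\wedge[\xi,\alpha]
\qquad(\xi,\eta\in\A,\ f\in\cO).$$
The subalgebra $\K=\Lambda\g\otimes\cO$ satisfies $[\A,\K]\subset\K$ and
$[\K,\cO]=0$. We give $\lambda_i$, $\partial_i$ and $\g$ the {\it weights}
$1$, $-1$ and $0$. Both the product and the bracket respect weights. We write
$\alpha=O(w)$ if $\alpha$ has no component of weight $<w$. Let
$$\ev:\Lambda\A\to\Lambda(\g/\l)$$
be the homomorphism which kills the $\lambda_i$, the $\partial_i$ and $\l$.

Regarding $(\partial_i)$ as the basis of $\l^*$ dual to $(e_i)$, we identify
$\Lambda\A$ with the Chevalley-Eilenberg complex of $\l$ with coefficients in
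$\K$. Let $d_\l$ be its differential. Extend $\delta$ to an odd derivation of
$\Lambda\A$ by $\delta\partial_i=0$. The bivector
$$\pi_0=\sum_ie_i\wedge\partial_i-\half\sum_{i,j}\lambda_{[e_i,e_j]}\,
\partial_i\wedge\partial_j$$
has weight $-1$ and satisfies $[\pi_0,\pi_0]=0$. A check on generators gives
$$\bd:=[\pi_0,\cdot\,]=\delta-d_\l .$$
If $u$ belongs to the normalizer $N_\g(\l)$, put
$\hat u=u+\sum_i\lambda_{[u,e_i]}\partial_i\in\A$. The map $u\mapsto\hat u$ is a
Lie algebra homomorphism, $\bd\hat u=0$, and $\bd\lambda_a=\hat a$ for $a\in\l$.

Let $\cP$ be the set of bivectors $\Pi=\pi_0+O(0)$ such that
\begin{equation}\label{mc}
\half[\Pi,\Pi]+\varphi=0.
\end{equation}
These are r-matrices coupled with a Poisson structure, in the sense of Liu and Xu
\cite{LX2}. For $\rho\in\Lambda^2\g\otimes\cO$ we have
\begin{equation}\label{split}
\half[\pi_0+\rho,\pi_0+\rho]+\varphi=Y(\rho)-d_\l\rho,
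\end{equation}
and the two terms on the right contain different numbers of factors $\partial_i$.
This gives the following known fact \cite{LX2}: {\it $\rho$ is a dynamical
r-matrix if and only if $\pi_0+\rho\in\cP$.}

For $\Pi\in\cP$ and $f\in\cO$ we write
$$X_f=[\Pi,f]=\theta(f)+\{f,\cdot\,\},\qquad\theta(f)\in\g\otimes\cO .$$
Since $[\Pi,[\Pi,f]]=-[\varphi,f]=0$, we have
\begin{equation}\label{ham}
[X_f,\Pi]=0,\qquad[X_{f_1},X_{f_2}]=X_{\{f_1,f_2\}}.
\end{equation}
Thus $\{\,,\,\}$ is a Poisson bracket on $D$, with linear part that of $\l^*$,
and $\theta$ is a flat contravariant connection. The elements $X_f$ determine
$\Pi$ modulo $\K$.

\paragraph{}The proofs in \cite{ES} rest on an equivariant Poincar\'e lemma, which
amounts to the exactness of the complex $(\K^\l,\delta)$ in positive weights
(see \cite{C}). This exactness can fail without i). We use the whole complex
$\Lambda\A$ instead.

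\begin{lem}\label{poincare}
Let $\alpha\in\Lambda^p\A$ have weight $w\geq0$, and suppose that $\bd\alpha=0$
and $\ev(\alpha)=0$. Then $\alpha=\bd\beta$ for some $\beta$ of weight $w+1$.
\end{lem}
\noindent
\textit{Proof.} As a complex of vector spaces, $(\K,\delta)$ is the tensor product
of $\Lambda(\g/\l)$ with the formal de Rham complex of $D$. So an element of $\K$
killed by $\delta$ and $\ev$ is $\delta$-exact. Write $\alpha=\sum_j\alpha^j$,
where $\alpha^j$ contains $j$ factors $\partial_i$ and hence has coefficients of
degree $w+j$. Let $j$ be minimal with $\alpha^j\neq0$. Then $\delta\alpha^j=0$.
The coefficients of $\alpha^j$ in $\K$ are killed by $\ev$: by hypothesis if
$j=0$, and because their degree is positive if $j>0$. Hence
$\alpha^j=\delta\beta^j$ with $\beta^j$ of weight $w+1$. Replace $\alpha$ by
$\alpha-\bd\beta^j$. Since $\ev\circ\bd=0$, the hypotheses still hold, and $j$ has
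increased. The process stops because $j\leq p$.\qed

\section{Gauge transformations}

\paragraph{}Let $G$ be the simply connected group of $\g$, and $\Map_0(D,G)$ the
group of formal maps $g:D\to G$ with $g(0)=1$. It acts on $\A$, $\cO$-linearly, by
\begin{equation}\label{gact}
g\cdot b=\Ad_gb\quad(b\in\g),\qquad
g\cdot\partial_i=\partial_i-(\partial_ig)g^{-1}.
\end{equation}
If $g$ is equivariant and $\eta_i=g^{-1}\partial_ig$, then
$g\cdot(\pi_0+\rho)=\pi_0+\rho^g$, where
$$\rho^g=\Ad_g\Big(\rho-\sum_ie_i\wedge\eta_i
-\half\sum_{i,j}\lambda_{[e_i,e_j]}\,\eta_i\wedge\eta_j\Big).$$
This is the gauge action of \cite{EV}, \cite{ES}. Its infinitesimal form is
$\rho\mapsto[\chi,\rho]-\delta\chi$. (The last term of $\rho^g$ is printed with the
opposite sign in \cite{ES}; the sign above is the one forced by our convention
for equivariance.) The moduli space $\M(\g,\l,\Omega)$ is the set of dynamical
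r-matrices modulo $\Map_0(D,G)^\l$.

\paragraph{}We now allow changes of the dynamical variable as well. The elements
$O(1)$ of $\A$ form a pronilpotent Lie algebra $\A_+$. Its group
$\GG=\exp\A_+$ is the semidirect product of $\Map_0(D,G)$ with the group of formal
coordinate changes tangent to the identity. It acts on $\Lambda\A$, preserving
the product, the bracket, $\K$ and $\varphi$. If $\xi$ has weight $w+1\geq1$
and $\Pi=\pi_0+O(0)$, then
\begin{equation}\label{lead}
e^\xi\,\Pi=\Pi-\bd\xi+O(w+1).
\end{equation}
So $\GG$ preserves $\cP$, and $\ev(\Pi)$ is constant on its orbits. Put
$$\s=\{\xi\in\A_+\;|\;\bd\xi\in\K\},\qquad\cS=\exp\s .$$
Since $[\A,\K]\subset\K$, the space $\s$ is a graded Lie subalgebra, and $\cS$
preserves $\pi_0+\Lambda^2\g\otimes\cO$. Hence {\it $\cS$ acts on the set of
dynamical r-matrices}. Consider the subspaces
$$\fa=\s\cap(\g\otimes\cO),\qquad\h=\{\bd f\;|\;f\in\cO,\ f=O(2)\}$$
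of $\s$. The first is an ideal, and $\exp\fa=\Map_0(D,G)^\l$. The second is also an
ideal, because $[\xi,\bd f]=\bd(\xi(f))$ for $\xi\in\s$. We define
$$\Gamma(\g,\l)=\cS/(\exp\fa\cdot\exp\h).$$

\begin{prop}\label{lie}
The Lie algebra of the prounipotent group $\Gamma(\g,\l)$ is
$\prod_{k\geq2}\fc_k$, where $\fc_k$ is the kernel of the map
$$H^1(\l,S^k\l)\to H^1(\l,\g\otimes S^{k-1}\l)$$
induced by $\delta:S^k\l\to\l\otimes S^{k-1}\l\subset\g\otimes S^{k-1}\l$.
\end{prop}
\noindent
\textit{Proof.} An element of $\A$ of weight $k-1$ has the form $\xi=\chi+v$, with
$\chi\in\g\otimes S^{k-1}\l$ and $v\in\l^*\otimes S^k\l$. We have
$\bd\xi=\delta\chi+(\delta v-d_\l\chi)-d_\l v$. Hence $\xi\in\s$ if and only if
\begin{equation}\label{seq}
d_\l v=0,\qquad\delta v=d_\l\chi .
\end{equation}
Thus $\xi\mapsto v$ maps this weight space of $\s$ onto the space of cocycles
whose class lies in $\fc_k$. Its kernel is the corresponding weight space of
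$\fa$, and it maps that of $\h$ onto the coboundaries.\qed

\paragraph{Remark 1.} The cocycles $v$ are the Poisson vector fields on $\l^*$,
and the coboundaries are the Hamiltonian ones. So $\Gamma(\g,\l)$ is a group of
formal Poisson automorphisms of $\l^*$ modulo Hamiltonian flows. It consists of
those, tangent to the identity, which preserve the connection $\theta$ of
$\pi_0$ up to a gauge transformation.

\section{The structure of $\M(\g,\l,\Omega)$}

\paragraph{}For $x\in(\Lambda^2(\g/\l))^\l$ choose a lift $\tilde x\in\Lambda^2\g$,
and set
$$\M_\Omega=\big\{x\in(\Lambda^2(\g/\l))^\l\;\big|\;
\ev\big(\half[\tilde x,\tilde x]+\varphi\big)=0\big\}.$$
The condition does not depend on the lift, since
$[\l,\tilde x]\subset\l\wedge\g$. Under i) this is the variety $\M_\Omega$ of
\cite{ES}. By (\ref{cdybe}) and (\ref{lead}), reduction of $\rho(0)$ modulo
$\l\wedge\g$ defines a map
$$\ev:\M(\g,\l,\Omega)\to\M_\Omega .$$

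Put $K^p_k=(\Lambda^p\g\otimes S^k\l)^\l$. Choose arbitrary linear maps
$\sigma:\Lambda^2(\g/\l)\to K^2_0$ and $\kappa:K^3_k\to K^2_{k+1}$ ($k\geq0$)
such that $\ev\,\sigma\,\ev=\ev$ on $K^2_0$ and $\delta\kappa\delta=\delta$ on
$K^2_{k+1}$. For $x\in\Lambda^2(\g/\l)$ define an equivariant series
$\rho^x=\sum_k\rho^x_k$ by
\begin{equation}\label{rec}
\rho^x_0=\sigma(x),\qquad\rho^x_{k+1}=-\kappa(b^x_k),\qquad
b^x_k=\Big(\half[\rho^x,\rho^x]+\varphi\Big)_k ,
\end{equation}
where the index denotes the component of degree $k$. The element $b^x_k$ involves
only $\rho^x_0,\dots,\rho^x_k$, and all these elements are polynomials in $x$. Let
$\cZ_\Omega\subset\Lambda^2(\g/\l)$ be the affine variety defined by
\begin{equation}\label{eqs}
\ev\,\sigma(x)=x,\qquad(1-\delta\kappa)\,b^x_k=0\quad(k\geq0).
\end{equation}
For $x\in\cZ_\Omega$ the series $\rho^x$ is a dynamical r-matrix, so
$\cZ_\Omega\subset\M_\Omega$. Our main theorem says that this naive recursion,
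whatever the choices made, misses no point in the image of $\ev$, and it
determines the fibers.

\begin{theo}
Let $(\g,\l,\Omega)$ be arbitrary.
\begin{enumerate}
\item[a)] The group $\Gamma(\g,\l)$ acts freely on $\M(\g,\l,\Omega)$. Its orbits
are the nonempty fibers of $\ev$.
\item[b)] The image of $\ev$ is the closed subvariety $\cZ_\Omega$ of $\M_\Omega$.
The map $(x,\gamma)\mapsto\gamma\rho^x$ is a bijection
$$\cZ_\Omega\times\Gamma(\g,\l)\stackrel{\sim}{\longrightarrow}\M(\g,\l,\Omega).$$
\item[c)] There is an integer $N$ with the following property. If $n\geq N$,
every equivariant $\rho$ with $Y(\rho)=O(n)$ agrees in degrees $\leq n$ with a
dynamical r-matrix.
\end{enumerate}
\end{theo}
\noindent
We need one lemma. Its proof is the degree by degree argument of \cite{EV},
\cite{ES}, applied to the larger group.

\begin{lem}\label{compare}
Let $0\leq n\leq\infty$. Let $\Pi,\Pi'$ be bivectors of the form $\pi_0+O(0)$ which
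satisfy (\ref{mc}) up to $O(n)$, and suppose that $\ev(\Pi)=\ev(\Pi')$. Then
$\gamma\Pi=\Pi'+O(n+1)$ for some $\gamma\in\GG$. If $\Pi,\Pi'\in\pi_0+\K$, one can
take $\gamma\in\cS$.
\end{lem}
\noindent
\textit{Proof.} Suppose that $\Pi-\Pi'=O(w)$ with $0\leq w\leq n$, and let $\alpha$
be its component of weight $w$. Subtracting the equations (\ref{mc}) in weight
$w-1$ gives $\bd\alpha=0$. Also $\ev(\alpha)=0$. By Lemma \ref{poincare},
$\alpha=\bd\xi$ with $\xi$ of weight $w+1$, and by (\ref{lead}),
$e^\xi\Pi-\Pi'=O(w+1)$. The bivector $e^\xi\Pi$ satisfies the same hypotheses as
$\Pi$. If $\alpha\in\K$, then $\xi\in\s$ by definition. We conclude by induction.
For $n=\infty$ the product of the elements $e^\xi$ converges, since their weights
increase.\qed

\paragraph{}\textit{Proof of Theorem 1.} a) By Lemma \ref{compare} with $n=\infty$,
the group $\cS$ is transitive on the dynamical r-matrices with a given value of
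$\ev$. Let $\rho$ be one of them and put $\Pi=\pi_0+\rho$. We claim that its
stabilizer is $\exp\h$.

Since $[\rho,f]=0$, we have $\bd f=X_f$. So $\h$ kills $\Pi$, by (\ref{ham}).
Conversely, if $e^\xi$ fixes $\Pi$, then $[\xi,\Pi]=0$. The lowest component of
$\xi$ is then $\bd$-closed, and it lies in $\h$ by Lemma \ref{poincare}.
Subtracting it and repeating the argument, we get $\xi\in\h$.

Thus $\cS/\exp\h$ acts simply transitively on the dynamical r-matrices with a
given value of $\ev$. Dividing by the normal subgroup of gauge transformations
gives a).

b) Let $R_n$ be the set of equivariant $\rho$ with $Y(\rho)=O(n)$. It is stable
under $\cS$, by (\ref{split}). Let $\cZ_n$ be the variety defined by the first
equation in (\ref{eqs}) and the equations with $k<n$. Equivalently,
$x\in\cZ_n$ if and only if $\ev(\rho^x)=x$ and $\rho^x\in R_n$. We show by
induction that $\ev(R_n)=\cZ_n$. The inclusion $\supset$ is clear, and the case
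$n=0$ follows from the choice of $\sigma$.

Let $\rho\in R_{n+1}$ and $x=\ev(\rho)$. By induction $x\in\cZ_n$. By Lemma
\ref{compare}, some $\rho'\in\cS\rho\subset R_{n+1}$ agrees with $\rho^x$ in degrees
$\leq n$. The equation $Y(\rho')_n=0$ reads $b^x_n=-\delta\rho'_{n+1}$. Hence
$(1-\delta\kappa)b^x_n=0$, that is, $x\in\cZ_{n+1}$.

It follows that the image of $\ev$ is contained in $\bigcap_n\cZ_n=\cZ_\Omega$.
Since $x\mapsto\rho^x$ is a section over $\cZ_\Omega$, b) follows from a).

c) By the Hilbert basis theorem, $\cZ_N=\cZ_\Omega$ for some $N$. If
$\rho\in R_n$ with $n\geq N$, then $x=\ev(\rho)$ lies in $\cZ_\Omega$. Now apply
Lemma \ref{compare} to $\rho^x$ and $\rho$.\qed

\paragraph{}Theorem 1 gives the exact range of validity of the embedding
theorem \cite[Corollary 3.1]{ES}.

\begin{cor}
Suppose that $\M(\g,\l,\Omega)$ is nonempty. Then $\ev$ is injective if and only
if $\fc_k=0$ for all $k\geq2$. The moduli space is finite dimensional if and only
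if $\fc_k=0$ for all large $k$.
\end{cor}

For abelian $\l$ these conditions can be made very concrete. Let
$\n\subset\mathrm{End}(\l)$ be the image of $N_\g(\l)$ under the adjoint action.

\begin{cor}\label{abelian}
Let $\l$ be abelian. Then $\fc_k$ is the space of vector fields
$\sum v_i\partial_i$ with $v_i\in S^k\l$ whose Jacobian
$e_i\mapsto\sum_j(\partial_jv_i)e_j$ takes values in $\n$. The group
$\Gamma(\g,\l)$ is finite dimensional if and only if $\n$ contains no operator of
rank one.
\end{cor}
\noindent
\textit{Proof.} Here $\h\subset\fa$, and (\ref{seq}) reads $\delta v_i=[\chi,e_i]$.
This proves the first statement. The second is now the classical criterion for a
linear Lie algebra to be of finite type (see \cite{O}). We recall the argument.

If $\n$ contains an operator $e_i\mapsto c_i\mu$ with $c\neq0$ and $\mu\neq0$, then
$\sum c_i\lambda_\mu^k\partial_i\in\fc_k$ for all $k$. Suppose that there is no such
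operator. The condition on $v$ is a system $P(\partial)v=0$, where $P(\mu)$ sends
$c$ to the class of $(e_i\mapsto c_i\mu)$ in $\mathrm{End}(\l)/\n$. By assumption
$P(\mu)$ is injective for $\mu\neq0$. By the Nullstellensatz, the ideal generated
by the maximal minors of $P$ contains all monomials of some degree $M$. By
Cramer's rule this ideal kills every $v_i$, so $\fc_k=0$ for $k\geq M$.\qed

\paragraph{Remark 2.} Let $\g=\n\ltimes\l$, with $\l$ abelian and
$0\neq\n\subset\mathrm{End}(\l)$ a subalgebra. Then i) fails. The case
$\dim\l=1$ is Xu's example \cite[Remark 2]{ES}. Its moduli space is a principal
homogeneous space over the group of all substitutions
$\lambda\mapsto\lambda+O(2)$. For $\n=\mathfrak{so}(\l)$ the group $\Gamma$ is
trivial. For $\n=\mathfrak{so}(\l)\oplus\C$ and $\dim\l\geq3$ it is the group
$\C^{\dim\l}$ of special conformal transformations.

\paragraph{Remark 3.} The variety $\cZ_\Omega$ can be smaller than $\M_\Omega$. Let
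$\g=\mathfrak{sl}_2$, let $\l$ be the Borel subalgebra, and let $\Omega\neq0$. Then
$\M_\Omega$ is a point. The $\l$-module $(\Lambda^2\g)^*\simeq\g$ is generated by an
eigenvector of the Cartan element with negative eigenvalue, while its eigenvalues
on $\cO$ are nonnegative. So the only equivariant $\rho$ is $0$. As
$\varphi\neq0$, the variety $\cZ_\Omega$ is empty.

\paragraph{}We now describe $\cZ_\Omega$ without recursion. Let
$\fd=\g\oplus\g^*$ be the double of $(\g,\varphi)$. In this Lie algebra $\g$ is a
subalgebra acting on $\g^*$ by the coadjoint action,
$[\alpha,\beta]=\varphi(\alpha,\beta,\cdot)$ for $\alpha,\beta\in\g^*$, and the
natural pairing $(\,,\,)$ is invariant. Choose any vector space complement $\m$ of
$\l$. Let $(\varepsilon^i)$ be the basis of $\m^\perp\subset\g^*$ dual to $(e_i)$,
and put $s=\sum_i\lambda_i\varepsilon^i$. For $x\in\M_\Omega$, with lift
$\tilde x\in\Lambda^2\m$, set
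$$\fk_x=\l\oplus\{\alpha+\iota_\alpha\tilde x\;|\;\alpha\in\l^\perp\}\subset\fd .$$
This is the Lagrangian subalgebra attached to a quasi-Poisson homogeneous space
(see \cite{D}, \cite{KMST}). On the $\cO$-module
$$\A\oplus\A^*=\Der\cO\oplus\Omega^1(D)\oplus(\fd\otimes\cO)$$
define a linear operator $T$ by
$$T(v+\omega+a)=(ds,a)+[s,a]-v(s),$$
where $v$ is a vector field, $\omega$ is a $1$-form and $a\in\fd\otimes\cO$. The
graph of a bivector $\Pi$ is $\{\alpha+\iota_\alpha\Pi\;|\;\alpha\in\A^*\}$. Finally,
let $E=\sum_i\lambda_i\partial_i$.

\begin{theo}
Let $x\in\M_\Omega$.
\begin{enumerate}
\item[a)] The module $e^{-T}\big(\Der\cO\oplus(\fk_x\otimes\cO)\big)$ is the graph of
a convergent bivector $\Pi_x\in\cP$, and $\ev(\Pi_x)=x$.
\item[b)] Let $\Pi$ be any element of $\cP$ with $\ev(\Pi)=x$, for instance
$\Pi_x$. The following conditions are equivalent.
\begin{enumerate}
\item[1)] $x\in\cZ_\Omega$.
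\item[2)] The pair $(\{\,,\,\},\theta)$ of $\Pi$ is linearizable. That is, there
are coordinates $\tilde\lambda_a=\lambda_a+O(2)$, linear in $a\in\l$, and
$g\in\Map_0(D,G)$ such that
\begin{equation}\label{lin}
\{\tilde\lambda_a,\tilde\lambda_b\}=\tilde\lambda_{[a,b]},\qquad
\theta(\tilde\lambda_a)+\{\tilde\lambda_a,g\}g^{-1}=\Ad_ga .
\end{equation}
\item[3)] The linear equation $[E+\xi,\Pi]+\Pi\equiv0 \pmod{\K}$ has a solution
$\xi\in\A_+$.
\end{enumerate}
\item[c)] If $\m$ is $\l$-invariant, then $\Pi_x-\pi_0$ is a dynamical r-matrix.
\end{enumerate}
\end{theo}
\noindent
The proof is given in Section 4. The formula in a) is modelled on those of
\cite{PP}, \cite{P} for an invariant $\m$. In that case we recover the
theorems of Etingof-Schiffmann and Pujol.

\begin{cor}[\cite{ES}, \cite{P}]
Under i), the map $\ev:\M(\g,\l,\Omega)\to\M_\Omega$ is bijective, and every class
has a convergent representative.
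\end{cor}
\noindent
\textit{Proof.} Project $\g$ onto $\l$ along $\m$ and multiply. This gives an
equivariant map $\g\otimes S^{k-1}\l\to S^k\l$ whose composition with $\delta$ is
$k\cdot\mathrm{id}$. Hence $\fc_k=0$. Now apply Theorem 1 a) and Theorem 2 c).\qed

\section{Proof of Theorem 2}

\paragraph{}We use the description of r-matrices by Dirac structures, due to Liu
and Xu \cite{LX1}. Equip $\A\oplus\A^*$ with its natural pairing and the bracket
\begin{align*}
[\![v+\omega+a,\,v'+\omega'+a']\!]=[v,v']&+\big(L_v\omega'-\iota_{v'}d\omega+(da,a')\big)\\
&+\big([a,a']+v(a')-v'(a)\big).
\end{align*}
This is the product of the standard Courant algebroid of $D$ with $\fd$. It is
also the double of $(\A,\varphi)$. We need two standard facts \cite{LWX},
\cite{R}. First, for $c\in\fd\otimes\cO$ the operator $[\![c,\cdot\,]\!]$ is a
derivation of the bracket and is skew for the pairing. Second, for any bivector
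$\Pi$,
\begin{equation}\label{courant}
\big([\![\alpha_1+\iota_{\alpha_1}\Pi,\alpha_2+\iota_{\alpha_2}\Pi]\!],\,
\alpha_3+\iota_{\alpha_3}\Pi\big)
=\big(\half[\Pi,\Pi]+\varphi\big)(\alpha_1,\alpha_2,\alpha_3).
\end{equation}
In particular, the graph of $\Pi$ is closed under the bracket if and only if
(\ref{mc}) holds.

\paragraph{}\textit{Proof of a).} The subspace $\fk_x$ is Lagrangian. It is stable
under $\l$, since $[\l,\tilde x]\subset\l\wedge\g$. Formula (\ref{courant}) for
$\Pi=\tilde x$ and $\alpha_i\in\l^\perp$ then shows that it is a subalgebra. Hence
$L=\Der\cO\oplus(\fk_x\otimes\cO)$ is Lagrangian and closed under the bracket. Since
$T=[\![s,\cdot\,]\!]$, the same holds for $e^{-T}L$. The matrix of $T$ is affine
in $\lambda$, so that of $e^{-T}$ is entire.

At $\lambda=0$ we have $T\partial_i=-\varepsilon^i$ and $Te_i=d\lambda_i$, while $T$
kills $\g^*$, $\m$ and the $d\lambda_i$. So the fiber of $e^{-T}L$ at $0$ is spanned
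by the elements
$$\varepsilon^i+\partial_i,\qquad d\lambda_i-e_i,\qquad
\alpha+\iota_\alpha\tilde x\quad(\alpha\in\l^\perp).$$
It is the graph of $\sum_ie_i\wedge\partial_i+\tilde x$. Therefore $e^{-T}L$ is the
graph of a convergent bivector $\Pi_x$, which has this value at $0$ and satisfies
(\ref{mc}).

It remains to check that $\Pi_x=\pi_0+O(0)$. We know that $\Pi_x=\pi_0+\beta+O(0)$,
where $\beta\in\Lambda^2\Der\cO$ has linear coefficients. In weight $-2$, equation
(\ref{mc}) reads $\bd\beta+\half[\beta,\beta]=0$. Its part with exactly two factors
$\partial_i$ is $\delta\beta=0$, whence $\beta=0$.\qed

\paragraph{}\textit{Proof of b).} By Lemma \ref{compare} and Theorem 1 b),
condition 1) holds if and only if
\begin{equation}\label{star}
\gamma\Pi\in\pi_0+\K\quad\text{for some }\gamma\in\GG .
\end{equation}
Write $\gamma^{-1}$ as a coordinate change $\lambda\mapsto\tilde\lambda$ followed by an
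element $g\in\Map_0(D,G)$. Let $\tilde\pi_0$ denote $\pi_0$ written in the new
coordinates. Then (\ref{star}) says that $\Pi\in g\cdot\tilde\pi_0+\K$, that is,
$$[\Pi,\tilde\lambda_a]=g\cdot[\tilde\pi_0,\tilde\lambda_a]=\Ad_ga-V_a(g)g^{-1}+V_a
\qquad(a\in\l),$$
where $V_a$ is the vector field with $V_a(\tilde\lambda_b)=\tilde\lambda_{[a,b]}$.
This is (\ref{lin}).

For 3) we use the method of Euler-like vector fields \cite{BLM}, \cite{Me}. The
operator $[E,\cdot\,]$ multiplies each element by its weight. So a bivector
$\Pi'=\pi_0+O(0)$ lies in $\pi_0+\K$ if and only if $[E,\Pi']+\Pi'\in\K$. Hence
(\ref{star}) is equivalent to $[\gamma^{-1}E,\Pi]+\Pi\in\K$, and it suffices to see
that $\GG E=E+\A_+$. One inclusion is clear. For the other, let $\xi_w$ be the
lowest component of $\xi\in\A_+$. Then $e^{\xi_w/w}(E+\xi)=E+O(w+1)$, and we
iterate.\qed

\paragraph{}\textit{Proof of c).} If $\m$ is invariant, then $s$ is equivariant.
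For $a\in\l$ this gives $T\hat a=(ds,a)=d\lambda_a$. Since $T(d\lambda_a)=0$, we get
$e^T(d\lambda_a-\hat a)=-\hat a\in L$. Therefore
$\iota_{d\lambda_a}\Pi_x=-\hat a=\iota_{d\lambda_a}\pi_0$ for all $a$, which means
that $\Pi_x-\pi_0\in\K$.\qed

\section{Appendix. Resonances and divergent r-matrices}

\paragraph{}We show here that the linearization problem of Theorem 2 cannot be
reduced to an algebraic condition. The idea is to build into it the problem of
linearizing the polynomial $h(w)=tw+w^2$. We take $\Omega=0$ and
$t\in\C\setminus\{0,1\}$.

Let $V$ have the basis $m_0,u_1,u_2,u_3,m_\infty$, and let $U$ be the span of the
$u_a$. Let $\fp\subset\mathfrak{gl}(V)$ be the stabilizer of the flag
$\C m_\infty\subset U\oplus\C m_\infty$, and put $\g=\fp\oplus\fp$. Set
$$B^1=\begin{pmatrix}-1&0&0\\0&-t&1\\0&1&0\end{pmatrix},\qquad
B^2=\begin{pmatrix}1&0&0\\0&1&0\\0&0&0\end{pmatrix}.$$
Define elements $P_a,Q_a$ ($a=1,2,3$) and $Z_1,Z_2$ of $\g$ as follows. On the
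$i$-th copy of $V$,
$$Q_am_0=u_a,\qquad P_au_b=B^i_{ab}m_\infty,\qquad Z_jm_0=\delta_{ij}m_\infty,$$
and each of them kills the remaining basis vectors. Their only nonzero brackets
are
$$[P_1,Q_1]=Z_2-Z_1,\quad[P_2,Q_2]=Z_2-tZ_1,\quad[P_2,Q_3]=[P_3,Q_2]=Z_1 .$$
Let $\l_t$ be the subalgebra with basis $P_1,P_2,Q_1,Q_2,Z_1,Z_2$, and denote the
corresponding coordinates by $p_1,p_2,q_1,q_2,w_1,w_2$. The elements $P_3$ and
$Q_3$ commute and normalize $\l_t$. So $x=\ev(P_3\wedge Q_3)$ is a point of
$\M_\Omega$.

\begin{theoA}
\begin{enumerate}
\item[a)] There is a dynamical r-matrix for $(\g,\l_t,0)$ with $\ev(\rho)=x$ if and
only if $t$ is not a root of unity.
\item[b)] There are values of $t$ for which such r-matrices exist and none of
them converges.
\end{enumerate}
\end{theoA}
\noindent
\textit{Proof.} The sections $\hat P_3=P_3+w_1\partial_{q_2}$ and
$\hat Q_3=Q_3-w_1\partial_{p_2}$ have weight $0$. They commute with each other and
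with $\pi_0$. Hence $\Pi=\pi_0+\hat P_3\wedge\hat Q_3$ lies in $\cP$, and
$\ev(\Pi)=x$. Put $F_1=w_2-w_1$ and $F_2=w_2-h(w_1)$. Then $X_{w_i}=Z_i$ and
\begin{align*}
X_{p_1}&=P_1+F_1\partial_{q_1},&X_{p_2}&=P_2-w_1P_3+F_2\partial_{q_2},\\
X_{q_1}&=Q_1-F_1\partial_{p_1},&X_{q_2}&=Q_2-w_1Q_3-F_2\partial_{p_2}.
\end{align*}
So $\{p_j,q_j\}=F_j$, and the Casimir functions are the series in $w_1,w_2$. We
claim that (\ref{lin}) is solvable if and only if there is a series $f(w)=w+O(2)$
such that
\begin{equation}\label{schroeder}
f(h(w))=tf(w).
\end{equation}

\textit{Necessity.} Let $(\tilde\lambda,g)$ solve (\ref{lin}). Each $\tilde w_i$ is a
Casimir function, so
$$\sum_j\frac{\partial\tilde w_i}{\partial w_j}Z_j=\theta(\tilde w_i)=\Ad_gZ_i .$$
Since $\C Z_i$ is an ideal of $\g$, it follows that
\begin{equation}\label{fi}
\tilde w_i=f_i(w_i),\qquad\Ad_gZ_i=f_i'(w_i)Z_i
\end{equation}
for some series $f_i=w+O(2)$. Computing in two ways the Pfaffian of the matrix
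of brackets of $\tilde p_1,\tilde q_1,\tilde p_2,\tilde q_2$, we obtain
$$(\tilde w_2-\tilde w_1)(\tilde w_2-t\tilde w_1)
=\det\frac{\partial(\tilde p,\tilde q)}{\partial(p,q)}\cdot F_1F_2 .$$
The determinant is a unit. The other four factors are irreducible, and the linear
parts of $F_1$ and $F_2$ are not proportional. Hence $F_1$ divides
$f_2(w_2)-f_1(w_1)$, and $F_2$ divides $f_2(w_2)-tf_1(w_1)$. Thus $f_1=f_2$, and this
series satisfies (\ref{schroeder}).

\textit{Sufficiency.} Given $f$, put $\tilde w_i=f(w_i)$. By (\ref{schroeder}),
$$\tilde w_2-\tilde w_1=A_1F_1,\qquad\tilde w_2-t\tilde w_1=A_2F_2$$
with $A_j\in\C[[w]]=\C[[w_1,w_2]]$ and $A_j(0)=1$. The coordinates
$\tilde p_j=A_jp_j$, $\tilde q_j=q_j$, $\tilde w_i$ satisfy the first equation of
(\ref{lin}). By (\ref{ham}), the operators $\nabla_a=X_{\tilde\lambda_a}$ define a
representation of $\l_t$ on each of the two copies of $V\otimes\cO$. The second
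equation of (\ref{lin}) says that $\nabla_a(gm)=g(am)$ for $m\in V$. So we need, in
each copy, a basis adapted to the flag, equal to the old one at $0$, in which
$\nabla_a$ has the constant matrix $a$.

Consider the $i$-th copy, and let $j,k\in\{1,2\}$. The operators $\nabla_a$ are
$\C[[w]]$-linear and kill $m_\infty$. The $\nabla_{Q_j}$ and $\nabla_{Z_j}$ also kill
$U[[w]]$. Moreover,
$$\nabla_{P_j}m_0=p_j\frac{\partial A_j}{\partial w_i}m_\infty,\qquad
\nabla_{P_j}u=\ell_j(u)m_\infty\quad(u\in U[[w]]).$$
At $w=0$ the linear forms $\ell_1,\ell_2$ are the first two rows of $B^i$, so they
are independent. Choose $y_j\in U[[w]]$ with
$\ell_k(y_j)=-\delta_{jk}\,\partial A_j/\partial w_i$, and put
\begin{gather*}
\tilde m_0=m_0+p_1y_1+p_2y_2,\qquad\tilde m_\infty=f'(w_i)m_\infty,\\
\tilde u_j=\nabla_{Q_j}\tilde m_0=u_j-\delta_{j2}w_1u_3-F_jy_j\in U[[w]].
\end{gather*}
Then $\nabla_{P_k}\tilde m_0=0$ and
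$\nabla_{Z_j}\tilde m_0=\delta_{ij}\tilde m_\infty$. Consequently
$$\nabla_{P_k}\tilde u_j=\nabla_{[P_k,Q_j]}\tilde m_0=B^i_{kj}\tilde m_\infty .$$
Finally, choose $\tilde u_3\in U[[w]]$ with $\tilde u_3(0)=u_3$ and
$\ell_k(\tilde u_3)=B^i_{k3}f'(w_i)$ for $k=1,2$. This gives the required basis and
proves the claim.

If $t$ is not a root of unity, then (\ref{schroeder}) can be solved term by term,
since $t^k\neq t$ for $k\geq2$. If $t^n=1$, then (\ref{schroeder}) would force the
$n$-th iterate of $h$ to be the identity, whereas it has degree $2^n$. By
Theorem 2, this proves a).

For b), let $\rho$ be any dynamical r-matrix with $\ev(\rho)=x$. By Lemma
\ref{compare},
$$\Pi=g\cdot\big(\tilde\pi_0+\rho(\tilde\lambda)\big)$$
for some solution $(\tilde\lambda,g)$ of (\ref{lin}). Let $f=f_1$ be the series
given by (\ref{fi}). Let $\psi$ be the character of $\g$ defined by
$[b,Z_1]=\psi(b)Z_1$, viewed as an element of $\A^*$ vanishing on vector fields. It
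kills all the $P_a$, $Q_a$, $Z_j$, so $\iota_\psi\Pi=\iota_\psi\tilde\pi_0=0$. By
(\ref{gact}) and (\ref{fi}), we have $\psi\circ g=\psi-dc$ with $c=\log f'(w_1)$.
Therefore
$$\iota_\psi\rho(\tilde\lambda)=\iota_{dc}\tilde\pi_0
=-\frac{dc}{d\tilde w_1}\,Z_1
=\frac{(f^{-1})''(\tilde w_1)}{(f^{-1})'(\tilde w_1)}\,Z_1 ,$$
where $f^{-1}$ is the compositional inverse of $f$. If $\rho$ converges, then so
does $f^{-1}$, and hence $f$. But by Cremer's theorem \cite[\S11]{Mi}, there are
numbers $t$ with $|t|=1$, not roots of unity, for which (\ref{schroeder}) has no
convergent solution $f=w+O(2)$. This proves b).\qed

\paragraph{Remark 4.} The triples $(\g,\l_t,x)$ form an algebraic family over
$\C\setminus\{0,1\}$, in which the roots of unity are not a constructible subset.
So the condition $x\in\cZ_\Omega$, although closed for each fixed $(\g,\l,\Omega)$,
is not constructible in the structure constants. On the other hand, for fixed $n$
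the set of $t$ with $x\in\ev(R_n)$ is constructible, by Chevalley's theorem. It
contains every $t$ which is not a root of unity, so its complement is finite.
Hence the integer $N$ of Theorem 1 c) cannot be bounded in terms of $\g$, $\Omega$
and $\dim\l$.

\end{document}
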